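\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\msc}{\mathscr}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\operatorname}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\id}{{\downarrow}}
\newcommand{\vare}{\varepsilon}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathscr E}
\newcommand{\e}{\mathbf e}
\renewcommand{\L}{\mathbf L}
\renewcommand{\S}{\mathbf S}

\keywords{quasivariety, Birkhoff--Mal'cev problem, congruence lattice,
semilattice, undecidability}
\subjclass[2020]{08C15, 08A30, 06A12, 03D35}

\begin{document}

\title[Undecidability for finite Q-lattices]
{Representability of Finite Lattices as Lattices of Quasivarieties
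is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite lattice is the lattice
of subquasivarieties of a quasivariety. In fact, the finite lattices with
this property are not recursively enumerable, and neither are the finite
congruence lattices of semilattices with operators. Thus the
Birkhoff--Mal'cev problem has no effective solution, even for finite lower
bounded lattices. Undecidability persists for quasivarieties of algebras
of finite type, and for finite semilattices with operators.
\end{abstract}

\maketitle

\section{Motivation and terminology}

The aim of this paper is to show that finite lattices of quasivarieties
admit no effective description. For a quasivariety $\msc K$ of structures,
let $\op{L}_q(\msc K)$ be its lattice of subquasivarieties, and
$\op{QTh}(\msc K)$ the dual lattice of quasi-equational theories.
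A lattice isomorphic to some $\op{L}_q(\msc K)$ is a \emph{$Q$-lattice}.
The problem of describing these lattices, and in particular the finite ones,
goes back to Birkhoff and Mal'cev; see Chapter~5 of Gorbunov~\cite{VG}.

There are complete answers in special classes. Tumanov~\cite{VT} showed that
all finite distributive lattices are $Q$-lattices. Adaricheva, Dziobiak and
Gorbunov~\cite{ADG} showed that the finite atomistic $Q$-lattices are the
lattices of subsemilattices of finite semilattices. For the general case,
Adaricheva and Nation proved that every $\op{QTh}(\msc K)$ is isomorphic to
a lattice $\op{Con}(\S,+,0,\msc F)$, where $\S$ is a join semilattice and
$\msc F$ is a set of \emph{operators}, that is, $(+,0)$-endomorphisms
\cite[Theorem~5]{AN1}. From this they obtained a ninth necessary condition
on the equa-interior operator of $\op{QTh}(\msc K)$.
In Question~(3) of \cite[Section~9]{AN2} they asked which finite meet
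semidistributive lattices with an equa-interior operator have a
representation of either kind. Further restrictions and representations
appear in the monograph of Adaricheva, Hyndman, Nation and
Nishida~\cite{AHNN}.

Our result is that no effectively checkable list of such restrictions is
complete, for either representation problem. Call an algebra
\emph{pointed unary} if its type consists of unary operations and one
constant, and the operations fix the constant. A finite lattice is
\emph{lower bounded} if its join irreducible elements can be ranked so that
all members of a minimal nontrivial join cover of $p$ have smaller rank than
$p$; see \cite[Chapter~II]{FJN}. Classes of finite lattices are assumed to be
closed under isomorphism, and lattices are given to an algorithm by their
operation tables.

\begin{thm} \label{main}
Let $\msc C$ be a class of finite lattices, each dually isomorphic to the
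congruence lattice of a semilattice with operators.
\begin{enumerate}
\item Suppose $\msc C$ contains every finite lower bounded lattice
$\op{L}_q(\msc K)$ with $\msc K$ a quasivariety of pointed unary algebras of
countable type. Then $\msc C$ is not recursively enumerable.
\item Suppose $\msc C$ contains those lattices in \textup{(1)} for which
$\msc K$ has finite type and $\op{QTh}(\msc K)$ is isomorphic to the
congruence lattice of a finite semilattice with operators.
Then $\msc C$ is not recursive.
\end{enumerate}
In particular, the class of finite $Q$-lattices is not recursively enumerable.
\end{thm}

The closest earlier results on $Q$-lattices are due to Nurakunov~\cite{AMN}
and Schwidefsky~\cite{MVS}. They give infinite lattices of quasivarieties
whose sets of finite sublattices are not computable, which leaves the
recognition of finite $Q$-lattices untouched. A recent preprint~\cite{OAI}
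proves that it is undecidable whether a finite lattice is the congruence
lattice of a finite algebra. There the finiteness of the algebra is
essential, while Theorem~\ref{main} allows arbitrary representations.
We do not use these results.

The proof simulates a Turing machine on a grid. The use of a grid to settle a
representation problem follows Hirsch and Hodkinson's treatment of relation
algebras~\cite{HH}, and tilings have been encoded in semilattices by
Knudstorp~\cite{SBK}. Holding a grid together by shared values is a familiar
device from the theory of database dependencies. The difficulty here is to
force such values into existence using only an abstract lattice, and to keep
that lattice finite when the computation is infinite.

\section{Compact semilattices with operators}

It will be convenient to work with the duals of congruence lattices.
A \emph{compact semilattice with operators} is a system
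$\A=\la A,+,0,\msc H\ra$, where $\la A,+,0\ra$ is a compact, Hausdorff,
zero-dimensional topological join semilattice and $\msc H$ is a set of
continuous $(+,0)$-endomorphisms. By a \emph{subalgebra} we always mean a
topologically closed subset that contains $0$ and is closed under $+$ and
$\msc H$. The subalgebras form a lattice $\op{Sub}\A$, and $\la a\ra$
denotes the subalgebra generated by $a$. By compactness,
\[ x\join y=\{a+b: a\in x,\ b\in y\}. \]

If $\S$ is a semilattice with operators, let $\widehat\S$ be the set of its
\emph{characters}, i.e., $(+,0)$-homomorphisms into
$\mathbf 2=\la\{0,1\},\join,0\ra$. With the product topology, pointwise
addition and the operators $\chi\mapsto\chi\circ f$, this is a compact
semilattice with operators. We use the following form of the duality of
Hofmann, Mislove and Stralka~\cite{HMS}. Its first part is
\cite[Theorem~2]{AN1}, with ideals replaced by characters and the operators
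carried along.

\begin{lm} \label{dual}
For a semilattice $\S$ with operators, the map
$\theta\mapsto\{\chi:\theta\subseteq\ker\chi\}$ is a dual isomorphism from
$\op{Con}\S$ onto $\op{Sub}\widehat\S$. Every compact semilattice with
operators $\A$ is isomorphic to $\widehat\S$, where $\S$ is the semilattice
of continuous characters of $\A$ with the operators $s\mapsto s\circ h$,
$h\in\msc H$.
\end{lm}

Each subalgebra $x$ of $\A$, being compact, has a largest element $t_x$.
Put $r(a)=t_{\la a\ra}$. Let $\E$ be the monoid of all
$(+,0)$-endomorphisms of $A$, \emph{continuous or not}, that map every
subalgebra into itself.

\begin{lm} \label{basic}
Let $x,y,y'\in\op{Sub}\A$ and $a\in A$.
\begin{enumerate}
\item $\id t_x$ is a subalgebra, and $t_{x\join y}=t_x+t_y$.
\item If $x\leq y\join y'$, then
$x\leq(y\meet\id t_x)\join(y'\meet\id t_x)$.
\item $r\in\E$, and $r(t_x)=t_x$.
\item $\la a\ra=\{\vare(a):\vare\in\E\}$.
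\end{enumerate}
\end{lm}

\begin{proof}
Parts (1) and (2) follow from the description of joins and the fact that
$h(t_x)\leq t_x$ for $h\in\msc H$. By (1), $r(a)$ is the least element of the
form $t_x$ above $a$. These elements are closed under addition, so $r$
preserves $+$ and $0$. As $r(a)\in\la a\ra$, we get (3).

For (4), note that $\E$ is closed in $A^A$, is closed under pointwise
addition, and contains $\msc H$, the identity and the zero map. Hence
$\{\vare(a):\vare\in\E\}$ is a subalgebra containing $a$. It lies in
$\la a\ra$ by the definition of $\E$.
\end{proof}

\section{Connection with quasivarieties of algebras}

Adaricheva and Nation~\cite{AN2} represented $\op{Con}(\S,+,0,\msc G)$ by a
quasivariety of structures when $\S$ has a largest element and $\msc G$ is a
group; related constructions are found in~\cite{AHNN}. We need a version of
their construction for arbitrary operators fixing $1$. The operation symbols
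will act freely, and the predicates will be replaced by equations.

\begin{thm} \label{unary}
Let\/ $\S=\la S,+,0,\msc F\ra$ be a semilattice with operators that has a
largest element $1$, with $f(1)=1$ for all $f\in\msc F$. Then
$\op{Sub}\widehat\S\cong\op{L}_q(\msc K)$ for a quasivariety $\msc K$ of
pointed unary algebras with $|S|+|\msc F|$ unary operations.
\end{thm}

\begin{proof}
Take a constant $e$ and unary symbols $f$ $(f\in\msc F)$ and $p_s$
$(s\in S)$. Write $R_s(x)$ for the equation $p_s(x)\approx p_0(x)$.
Define $\msc K$ by the following laws, in which $g$, $g'$ range over the
unary symbols.
\begin{enumerate}
\item $g(e)\approx e$, and $g(x)\approx g'(y)\implies x\approx y$.
\item $f(x)\approx g(x)\implies x\approx e$ for $f\in\msc F$ and $g\ne f$.
\item $p_s(x)\approx p_t(x)\implies R_s(x)$ for $s\ne t$.
\item $g_1\cdots g_n(x)\approx x\implies x\approx e$ for $n\geq1$.
\item $R_{s+t}(x)\iff R_s(x)\ \&\ R_t(x)$, and $R_1(x)\implies x\approx e$.
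\item $R_s(f(x))\iff R_{f(s)}(x)$, and $R_s(p_t(x))\iff R_s(x)$.
\end{enumerate}
For $x\in\C\in\msc K$, let $\chi_x(s)=0$ if $R_s(x)$ holds, and
$\chi_x(s)=1$ otherwise. Then $\chi_x$ is a character, which is zero exactly
when $x=e$. Moreover, $\chi_{f(x)}=\chi_x\circ f$ and $\chi_{p_t(x)}=\chi_x$.

For a nonzero character $\chi$, build a tree whose root is labelled $\chi$.
A node labelled $\psi$ has an $f$-child labelled $\psi\circ f$ for each
$f\in\msc F$, and a $p_s$-child labelled $\psi$ whenever $s=0$ or
$\psi(s)=1$. Let each symbol send a node to the corresponding child, with
$p_s$ acting as $p_0$ where $\psi(s)=0$. Adjoining a fixed point $e$ gives an
algebra $\M_\chi$. All the labels take the value $1$ at $1$, since $f(1)=1$.
It follows that $\M_\chi$ satisfies (1)--(6), and that the character of each
node is its label.

If $e\ne x\in\C\in\msc K$, then by (6) there is a homomorphism
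$\M_{\chi_x}\to\C$ that sends the root to $x$ and preserves characters.
No node is sent to $e$. Suppose two distinct nodes have the same image, and
choose them of least total depth. By (4) neither is the root, so by (1) and
minimality they have the same parent. This contradicts (2) or (3).
Thus $x$ generates a copy of $\M_{\chi_x}$.

By repeated use of (1), if the subalgebras generated by $x$ and $y$ share an
element other than $e$, then one of them contains the other. Hence a finitely
generated $\C\in\msc K$ is a union of subalgebras $\M_{\chi_x}$ that pairwise
meet in $\{e\}$, and so it embeds into their product. Therefore a
subquasivariety $\msc Q$ is determined by
\[ X(\msc Q)=\{\chi_x: x\in\C\in\msc Q\}; \]
it consists of the members of $\msc K$ all of whose characters lie in
$X(\msc Q)$. The set $X(\msc Q)$ contains $0$ and is closed under the
operators. Products show that it is closed under addition, and ultraproducts
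that it is topologically closed. Conversely, let $X$ be the subalgebra of
$\widehat\S$ corresponding to $\theta\in\op{Con}\S$. The laws
$R_s(x)\iff R_t(x)$ for $(s,t)\in\theta$ define a subquasivariety $\msc Q$
containing $\M_\chi$ for each nonzero $\chi\in X$, and $X(\msc Q)=X$.
So $\msc Q\mapsto X(\msc Q)$ is the desired isomorphism.
\end{proof}

\section{Automata and templates}

Call the elements of $\mathbb Z^2$ \emph{cells}, and let $\e_1=(1,0)$ and
$\e_2=(0,1)$. An \emph{automaton} $\msc A$ consists of a finite set $\Sigma$
of states, an initial state $q_0$, a set of \emph{fatal} states, and a set of
\emph{rules} $\la I,(q_i)_{i\in I},q\ra$, where
$\varnothing\ne I\subseteq\{1,2\}$ and $q_i,q\in\Sigma$.
The \emph{run} of $\msc A$ begins by giving the origin the state $q_0$.
Whenever $c-\e_i$ has received the state $q_i$ for every $i\in I$, the rule
\emph{applies} at $c$ and gives it the state $q$. The cells $c-\e_i$ with
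$i\in I$ are then the \emph{parents} of $c$. We say that $\msc A$ is
\emph{regular} if in its run
\begin{itemize}
\item at most one rule applies at each cell, and
\item whenever $c$ has two parents, $c-\e_1-\e_2$ is a parent of both of them.
\end{itemize}
The run of a regular automaton is a partial map from $\mathbb Z^2$ to
$\Sigma$. The next lemma is the usual simulation of a machine by a cellular
automaton; details are in the Appendix.

\begin{lm} \label{turing}
From a Turing machine $M$, started on the blank tape and stopping only by
accepting or rejecting, one can compute a regular automaton $\msc A_M$ with
the following properties. Its run contains a fatal state if and only if $M$
rejects. If $M$ accepts, then only finitely many cells receive a state.
\end{lm}

We now describe how an automaton can be recorded in a finite lattice.
Let $G=(\mathbb Z/4\mathbb Z)^2$, with $\mathbb Z^2$ acting on it by
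translation, and let $\bar c\in G$ be the residue of a cell $c$.
Put $P=G\times\{1,2\}$, and think of $(v,i)$ as an edge from $v$ to
$v+\e_i$. For $v\in G$, let
\begin{align*}
E_v&=\{(v,1),\ (v,2),\ (v-\e_1,1),\ (v-\e_2,2)\},\\
N_v&=\{(v+k,i): k\in\{-1,0,1\}^2,\ i\in\{1,2\}\}.
\end{align*}
Let $P^*=P\cup\{*\}$, where $*$ is a new point. Let $a$ be a map from $P^*$
to a join semilattice with $0$ and $1$. Say that $a$ is \emph{balanced at
$v$} if $a(v,1)=a(v,2)$. Say that $a$ has \emph{shape $v$} if it is balanced
at $v$, equals $0$ on $N_v-E_v$, and equals $1$ on $P^*-N_v$.

Fix $v$, and let $o=v-\e_1-\e_2$. The sets $E_{v-\e_1}$ and $E_{v-\e_2}$ are
disjoint, and the four edges of the square with corners $o$ and $v$ lie in
$N_{v-\e_1}\cap N_{v-\e_2}$. Hence if $a=a_1+a_2$, where each $a_i$ is zero
or has shape $v-\e_i$, then
\[
(\dagger)\qquad a(o,2)=a_1(o,2),\quad a(o,1)=a_2(o,1),\quad
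a(v-\e_i,i)=a_i(v-\e_i,i).
\]

Let $\B=\mathbf 2^{P^*}$, whose elements we identify with subsets of $P^*$.
A \emph{template} for $\msc A$ in a finite lattice $\L$ consists of elements
\[ u,\qquad w,\qquad z_b\ \ (0\ne b\in B),\qquad
   x_{v,q}\leq u\ \ (v\in G,\ q\in\Sigma) \]
satisfying the five conditions below. Here $\op{at}(y)=\{b: z_b\leq y\}$ and
$J=\bigvee\{z_b: b\subseteq P\}$.
\begin{enumerate}
\item[(T1)] The $z_b$ are distinct, they are precisely the atoms below $u$,
and $z_{b\cup c}\leq z_b\join z_c$.
\item[(T2)] The element $w$ is an atom. For each nonzero $x\leq u$ there is
$x^+\leq x\join w$ such that $x^+\meet x=x^+\meet w=0$, and
$x^+\nleq y\join w$ for all $y<x$.
\item[(T3)] Every member of $\op{at}(x_{v,q})$ has shape $v$.
\item[(T4)] Let $\la I,(q_i),q\ra$ be a rule, let $v\in G$, and put
$\mu=P-\{(v-\e_i,i):i\in I\}$. Let $y\leq\bigvee_{i\in I}x_{v-\e_i,q_i}$,
and if $|I|=2$ assume that every member of $\op{at}(y)$ is balanced at
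$v-\e_1-\e_2$. If $y'\leq y\join z_\mu$ and every member of $\op{at}(y')$
contains $\mu$, then $y'\leq x_{v,q}\join z_\mu$.
\item[(T5)] There is $y_0\leq x_{0,q_0}\join z_P$ with
$\op{at}(y_0)=\{P^*\}$ such that $y_0\nleq x_{v,q}\join J$ for all $v\in G$
and all fatal $q$.
\end{enumerate}
Given $\msc A$ and $\L$, a finite search decides whether $\L$ has a template
for $\msc A$.

\section{A restriction on representable lattices}

\begin{thm} \label{restriction}
Let $\A$ be a compact semilattice with operators such that $\op{Sub}\A$ is
finite and has a template for a regular automaton $\msc A$. Then the run of
$\msc A$ contains no fatal state.
\end{thm}

The first step is to show that the atoms of $\la a\ra$ can be read off from
homomorphisms into $\B$. This step uses only (T1) and (T2).

\begin{lm} \label{labels}
Under the hypotheses of Theorem~\ref{restriction}, there is a set $\Lambda$
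of $(+,0)$-homomorphisms from the subalgebra $u$ to $\B$ such that
\[ \op{at}(\la a\ra)=\{\ell(a):\ell\in\Lambda\}-\{0\}
   \qquad\text{for all }a\in u. \]
\end{lm}

\begin{proof}
Write $\iota(b)=t_{z_b}$ for $b\ne0$, and $\iota(0)=0$. Let
$T=\{t_x:0<x\leq u\}$, a finite set of nonzero elements. The map $r$ sends
$u-\{0\}$ into $T$. Since $r$ fixes $T$, we have $T\cap z_b=\{\iota(b)\}$.

\emph{Claim a. The map $\iota$ is a semilattice embedding.}
It is one-to-one because distinct atoms meet in $0$. If
$0\ne b\subsetneq c$, then $z_c\leq z_b\join z_{c-b}$ and
$z_c\nleq z_{c-b}$. By Lemma~\ref{basic}(2),
$z_b\meet\id\iota(c)\ne0$, and so $\iota(b)\leq\iota(c)$. Thus $\iota$ is
order-preserving. By (T1) and Lemma~\ref{basic}(1), also
$\iota(b\cup c)\leq\iota(b)+\iota(c)$ for all $b$, $c$.

\emph{Claim b. If $\vare\in\E$ is nonzero at one element of $T$, then it is
nonzero at all of them.}
Let $0<x\leq u$ and $t=t_{x^+}$. By Lemma~\ref{basic}(2),
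\[ x^+\leq(x\meet\id t)\join(w\meet\id t). \]
Condition (T2) forces $x\meet\id t=x$. It also gives $x^+\ne0$ and
$x^+\meet x=0$, so $w\meet\id t\ne0$, whence $w\leq\id t$. As
$x^+\leq x\join w$, we conclude that $t=t_x+t_w$. Now if $\vare(t_x)=0$,
then $\vare(t_w)=\vare(t)$ lies in $w\meet x^+$, and so is $0$. The converse
holds in the same way. So the vanishing of $\vare(t_x)$ does not depend
on $x$.

\emph{Claim c. Some $\gamma\in\E$ maps $T$ into $\iota(B)$ and fixes
$\iota(B)$ pointwise.}
Among the $\gamma\in\E$ with $\gamma(T)\subseteq T$, which include the
identity, choose one that minimizes the sum of the heights of the subalgebras
$\la\gamma(t)\ra$, $t\in T$. Suppose some $\la\gamma(t)\ra$ is not an atom.
It then properly contains some $z_b$, and by Lemma~\ref{basic}(4) there is
$\vare\in\E$ with $\vare\gamma(t)=\iota(b)$. By Claim~b,
$\gamma'=r\vare\gamma$ maps $T$ into $T$. We have
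$\la\gamma'(t')\ra\leq\la\gamma(t')\ra$ for all $t'\in T$, strictly for
$t'=t$, a contradiction. Thus each $\gamma(t)$ lies in some $T\cap z_b$.
In particular $\gamma\iota(b)\in T\cap z_b$, and the claim follows.

Let $\Lambda$ consist of the restrictions to $u$ of the maps
$\iota^{-1}\gamma r\vare$ with $\vare\in\E$. If $\ell(a)=b\ne0$, then
$\iota(b)\in\la a\ra$, so $z_b\leq\la a\ra$. Conversely, if
$z_b\leq\la a\ra$, then $\vare(a)=\iota(b)$ for some $\vare\in\E$, and the
corresponding $\ell$ has $\ell(a)=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restriction}]
Let $y_0$ be as in (T5), and let $s\in y_0$. We will show that
$s\in x_{\bar c,q}\join J$ whenever a cell $c$ receives the state $q$.
Since $s$ is arbitrary, (T5) then implies that $q$ is not fatal.

Write $s=f_0+j$ with $f_0\in x_{0,q_0}$ and $j\in z_P$. For each $\mu$ with
$\varnothing\ne\mu\subsetneq P$, use (T1) to write $j=j_\mu+j'_\mu$ with
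$j_\mu\in z_\mu$ and $j'_\mu\in z_{P-\mu}$. Let
$\Lambda_s=\{\ell\in\Lambda:\ell(s)\ne0\}$. The other members of $\Lambda$
vanish on $u\cap\id s$, so Lemma~\ref{labels} holds for $a\in u\cap\id s$
with $\Lambda_s$ in place of $\Lambda$.

If $\ell\in\Lambda_s$, then $\ell(f_0)\cup\ell(j)=P^*$. Here $\ell(f_0)$ is
zero or has shape $0$, and $\ell(j)\subseteq P$. Neither equals $P^*$, so
both are nonzero. Hence $\ell(j)=P$, and $\ell(j_\mu)=\mu$ for every $\mu$.

By induction on the sum of the coordinates, we find for each cell $c$ with a
state $q$ an element $f_c\in x_{\bar c,q}$ such that, for all
$\ell\in\Lambda_s$,
\begin{enumerate}
\item[(i)] $s=f_c+k$ for some $k\in J$,
\item[(ii)] $\ell(f_c)$ has shape $\bar c$,
\item[(iii)] if $c-\e_i$ is a parent of $c$, then $\ell(f_c)$ and
$\ell(f_{c-\e_i})$ agree at the edge $(\bar c-\e_i,i)$.
\end{enumerate}
At the origin, take $f_0$. Suppose the rule $\la I,(q_i),q\ra$ applies at $c$.
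Let $\mu$ be as in (T4) for $v=\bar c$, and put
$g=\sum_{i\in I}f_{c-\e_i}$. Note that $g+j_\mu\leq s$.

If $|I|=2$, then by regularity $o=c-\e_1-\e_2$ is a parent of both parents
of $c$. For $\ell\in\Lambda_s$, the inductive hypothesis and $(\dagger)$ give
\begin{align*}
\ell(g)(\bar o,2)&=\ell(f_{c-\e_1})(\bar o,2)=\ell(f_o)(\bar o,2),\\
\ell(g)(\bar o,1)&=\ell(f_{c-\e_2})(\bar o,1)=\ell(f_o)(\bar o,1).
\end{align*}
The right-hand sides are equal, because $\ell(f_o)$ has shape $\bar o$.
So every member of $\op{at}(\la g\ra)$ is balanced at $\bar o$.

For either size of $I$, every member of $\op{at}(\la g+j_\mu\ra)$ contains
$\mu$. Thus (T4) applies with $y=\la g\ra$ and $y'=\la g+j_\mu\ra$, and yields
\[ g+j_\mu=f_c+j''\qquad\text{with }f_c\in x_{\bar c,q},\ j''\in z_\mu. \]
Taking $k$ from (i) for a parent of $c$, we get
$s=g+j_\mu+k=f_c+(j''+k)$, which is (i). The displayed equation also shows
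that $\ell(f_c)$ and $\ell(g)$ agree outside $\mu$. In particular
$*\in\ell(f_c)$, so (ii) follows from (T3). Finally, the edges in (iii) lie
outside $\mu$, and $\ell(g)$ agrees with $\ell(f_{c-\e_i})$ at
$(\bar c-\e_i,i)$ by $(\dagger)$. This completes the induction, and (i) is
the desired conclusion.
\end{proof}

The argument may be read as follows. Each cell owns a function
$\Lambda_s\to\{0,1\}$, which it displays on its two outgoing edges and hands
to its children. The parents of a new cell have inherited the same function,
and this coincidence shows in the atoms below the subalgebra generated by
their sum. The lattice only ever compares two such functions, but there is no
bound on the number of different functions in use.

\section{Finite $Q$-lattices with a template}

We turn to the converse.

\begin{thm} \label{construction}
There is a computable function $\beta$ with the following property.
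Let $\msc A$ be a regular automaton whose run contains no fatal state.
Then there is a quasivariety $\msc K$ of pointed unary algebras of countable
type such that $\op{L}_q(\msc K)$ is lower bounded, has at most
$\beta(|\Sigma|)$ elements, and has a template for $\msc A$.
If the run is finite, then $\msc K$ can be taken of finite type, with
$\op{QTh}(\msc K)$ isomorphic to the congruence lattice of a finite
semilattice with operators.
\end{thm}

Regard the run as a map $d:\mathbb Z^2\to\Sigma\cup\{\square\}$, where
$\square$ means that the cell has no state. If the run is finite, replace $d$
by a doubly periodic array of copies of it, so far apart that no rule involves
two copies. Let $\Omega$ be the product of $G$ with the closure of the set of
translates of $d$ in $(\Sigma\cup\{\square\})^{\mathbb Z^2}$. This is a
compact, metrizable, zero-dimensional space, and it is finite if the run is
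finite. The group $\mathbb Z^2$ acts on it by
$(v,d')+c=(v+c,\,d'(\,\cdot+c))$. Call $v$ the \emph{residue} and $d'(0,0)$
the \emph{state} of $(v,d')$. Let $\Omega_v$ be the clopen set of points with
residue $v$, and $\Omega_{v,q}$ the clopen set of those that also have state
$q$. Then $\Omega_{0,q_0}\ne\varnothing$, while $\Omega_{v,q}=\varnothing$
for fatal $q$. For each rule $\la I,(q_i),q\ra$,
\[
(\ddagger)\qquad
\bigcap_{i\in I}(\Omega_{v-\e_i,q_i}+\e_i)\subseteq\Omega_{v,q},
\]
because obeying a rule is a closed condition that holds for all translates
of $d$.

Let $\D$ be the semilattice of closed subsets of $\Omega$ under union, with
the Vietoris topology and $0=\varnothing$, and with a new isolated largest
element $1$ adjoined. It is compact, metrizable and zero-dimensional.
A net of closed sets converges to $C$ exactly when, for each clopen $O$, its
terms eventually meet $O$ if $C$ does and eventually miss $O$ if $C$ does not.
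We regard $\B$ as a subsemilattice of $\D^{P^*}$.

Let $A_0$ be the set of pairs $(a,\delta)\in D^{P^*}\times\{0,1\}$ such that
$a(*)=1$ or $a\in B$, omitting the pair $(0,1)$. This is a closed
subsemilattice of $\D^{P^*}\times\mathbf 2$, and its zero is isolated.
Call $(a,\delta)$ \emph{marked} if $\delta=1$.

For a nonempty closed set $C\subseteq\Omega_v$, let $a_C$ be the map of shape
$v$ with
\[ a_C(v,i)=C\quad\text{and}\quad a_C(v-\e_i,i)=C-\e_i\qquad(i=1,2). \]
Define the following subsets of $A_0$, for $0\ne b\in B$, $v\in G$ and
$q\in\Sigma$.
\begin{align*}
Z_b&=\begin{cases}\{0,(b,1)\}&\text{if }*\in b,\\
     \{0,(b,0),(b,1)\}&\text{if }*\notin b,\end{cases}\\
Y&=\{0,(P^*,0),(P^*,1)\},\\
X_{v,q}&=\{0\}\cup\{(a,1):a\text{ has shape }v\}\\
 &\qquad\cup\{(a_C,0):\varnothing\ne C\subseteq\Omega_{v,q},\
 C\text{ closed}\}.
\end{align*}
Each of them is a closed subsemilattice. Let $\msc H$ consist of all
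continuous $(+,0)$-endomorphisms of $A_0$ that map each of these sets into
itself and send no nonzero element to $0$. Put $\A_0=\la A_0,+,0,\msc H\ra$.
Finally, let $\A=\A_0\times\mathbf 2$, with the operators acting as the
identity on the second factor, and let $\L=\op{Sub}\A$.

\begin{lm} \label{finite}
The lattice $\L$ is finite, and its size is bounded by a computable function
of $|\Sigma|$.
\end{lm}

\begin{proof}
We divide $A_0$ into finitely many classes so that elements of one class
generate the same subalgebra. The finitely many $(a,\delta)$ with $a\in B$
form singleton classes. For any other $(a,\delta)$, the set
$U=\{p:a(p)\ne1\}$ is a nonempty subset of $P$. Choose an edge
$(v_0,i_0)\in U$, depending only on $U$. Let $K=\{-2,-1,0,1\}^2$, so that
every point of $\Omega$ is uniquely of the form $\omega+k$ with
$\omega\in\Omega_{v_0}$ and $k\in K$. For $\omega\in\Omega_{v_0}$, let
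$\op{st}(\omega)$ be the list of the states of the points $\omega+k$
$(k\in K)$, and let
\[ \op{tr}_a(\omega)=\{(k,p)\in K\times U:\omega+k\in a(p)\}. \]
The \emph{profile} of $(a,\delta)$ consists of $\delta$, $U$ and the set
\[ \{(\op{st}(\omega),\op{tr}_a(\omega)):
   \omega\in\Omega_{v_0},\ \op{tr}_a(\omega)\ne\varnothing\}. \]
The number of possible profiles is bounded computably in terms of $|\Sigma|$.
Suppose $(a,\delta)$ and $(a',\delta)$ have the same profile. We show that
$(a',\delta)$ is a limit of elements $h(a,\delta)$ with $h\in\msc H$.

The sets $a(p)$ with $p\in U$ are closed. So each $\omega\in\Omega_{v_0}$
has a clopen neighborhood $O_\omega\subseteq\Omega_{v_0}$ on which $\op{st}$
is constant and $\op{tr}_a$ is contained in $\op{tr}_a(\omega)$. Also, for
each $\omega$ there is $\omega'\in\Omega_{v_0}$ with
\[ \op{st}(\omega)=\op{st}(\omega')\quad\text{and}\quad
   \op{tr}_a(\omega)\subseteq\op{tr}_{a'}(\omega'); \]
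if $\op{tr}_a(\omega)$ is empty, take $\omega'=\omega$. Let $F$ be a finite
set of points of $\Omega_{v_0}$ at which $\op{tr}_{a'}$ is nonempty.
By compactness and the equality of the profiles, we can choose finitely many
such pairs $(\omega_j,\omega_j')$ so that the sets $O_j=O_{\omega_j}$ cover
$\Omega_{v_0}$, and each point of $F$ occurs as some $\omega'_j$ with
$\op{tr}_a(\omega_j)=\op{tr}_{a'}(\omega'_j)$. Define a continuous
endomorphism $\pi$ of $\D$ by $\pi(1)=1$ and
\[ \pi(C)=\{\omega'_j+k: k\in K\text{ and }C\text{ meets }O_j+k\}. \]
Then define $h$ on $A_0$ by
\[ h(c,\eta)=\begin{cases}
(\pi\circ c,1)&\text{if }c(p)=1\text{ for some }p\in U,\\
(\pi\circ c,\eta)&\text{otherwise.}\end{cases} \]
As $1$ is isolated and join irreducible in $\D$, this is a continuous
endomorphism. It sends no nonzero element to $0$, and preserves $Y$, each
$Z_b$, and the set of marked elements of each shape.

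To see that $h\in\msc H$, it remains to consider $(a_C,0)\in X_{v,q}$.
If $U\nsubseteq N_v$, then its image is marked and has shape $v$.
If $U\subseteq N_v$, then $v=v_0+k$ with $k\in\{-1,0,1\}^2$, and $k$,
$k-\e_1$, $k-\e_2$ all lie in $K$. Hence
\[ \pi(C)=\{\omega'_j+k: C-k\text{ meets }O_j\}
   \quad\text{and}\quad\pi(C-\e_i)=\pi(C)-\e_i. \]
The set $\pi(C)$ is nonempty because the $O_j$ cover $\Omega_{v_0}$. It lies
in $\Omega_{v,q}$ because $\op{st}$ has the constant value
$\op{st}(\omega_j')$ on $O_j$. So $h(a_C,0)=(a_{\pi(C)},0)\in X_{v,q}$.

Now $h(a,\delta)=(\pi\circ a,\delta)$, and for $p\in U$ we have
$\pi(a(p))=\{\omega'_j+k:(k,p)\in\op{tr}_a(\omega_j)\}$. Therefore
\[ a'(p)\cap(F+K)\subseteq\pi(a(p))\subseteq a'(p). \]
As $F$ increases, these images converge to $(a',\delta)$, as claimed.
It follows that every subalgebra of $\A$ is a union of sets $W\times\{i\}$,
where $W$ is one of our classes and $i\in\{0,1\}$.
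\end{proof}

\begin{lm} \label{template}
The lattice $\L$ has a template for $\msc A$.
\end{lm}

\begin{proof}
Let $u=A_0\times\{0\}$, and identify the subalgebras below $u$ with those of
$\A_0$. Put $w=\{0\}\times\{0,1\}$, $z_b=Z_b$ and $x_{v,q}=X_{v,q}$.

For a clopen set $O\subseteq\Omega$ and $a\in D^{P^*}$, let $a^O\in B$ be the
set of all $p$ such that $a(p)=1$ or $a(p)$ meets $O$. The map
$\lambda_O(a,\delta)=(a^O,a(*))$ belongs to $\msc H$. So does the map that
marks every nonzero element. These two maps interchange the nonzero elements
of $Z_b$ when $*\notin b$, so every $Z_b$ is an atom. Moreover,
\[
(\S)\qquad a^O\in\op{at}(x)\quad\text{whenever }0\ne(a,\delta)\in x\leq u.
\]
Hence the $Z_b$ are all the atoms below $u$. Clearly
$Z_{b\cup c}\subseteq Z_b+Z_c$, so (T1) holds. Condition (T3) is immediate
from the definition of $X_{v,q}$.

For (T2), let $x^+=\{0\}\cup((x-\{0\})\times\{1\})$. This is a subalgebra,
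because $0$ is isolated in $A_0$ and no operator sends a nonzero element
to $0$. It meets $x$ and $w$ trivially. The remaining requirements follow
from $y\join w=y\times\{0,1\}$ for $y\leq u$.

For (T5), take $y_0=Y$, so that $\op{at}(y_0)=\{P^*\}$. With
$C=\Omega_{0,q_0}$ we have $(P^*,\delta)=(a_C,0)+(P,\delta)$, whence
$y_0\leq x_{0,q_0}\join z_P$. If $q$ is fatal, then all nonzero elements of
$X_{v,q}$ are marked, while all elements of $J$ vanish at $*$.
So $(P^*,0)\notin x_{v,q}\join J$.

It remains to check (T4). With the notation of that condition, take
$(a',\delta)\in y'$ and write it as $g+j$ with $g\in y$ and $j\in Z_\mu$.
We may assume $g\ne0$; let $a$ be its first component. By the last display
with $O=\varnothing$, the map $a'$ equals $1$ on $\mu$, and it agrees with
$a$ outside $\mu$. So it suffices to find a nonzero
$(a'',\delta)\in X_{v,q}$ such that $a''$ agrees with $a$ at the edges
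$(v-\e_i,i)$, $i\in I$. For then $(a',\delta)=(a'',\delta)+(\mu,0)$.

If $\delta=1$, this is possible because shape $v$ places no restriction on
those edges. Suppose $\delta=0$. Then $a=\sum_{i\in I}a_{C_i}$ for closed
sets $C_i\subseteq\Omega_{v-\e_i,q_i}$, not all empty, where
$a_\varnothing$ means $0$. If $|I|=2$ and $o=v-\e_1-\e_2$, then $(\dagger)$
gives
\[ a(o,2)=C_1-\e_2\qquad\text{and}\qquad a(o,1)=C_2-\e_1. \]
If these closed sets were different, some clopen $O$ would meet just one of
them, and $a^O\in\op{at}(y)$ would not be balanced at $o$. So they are equal.
Thus, for either size of $I$, there is a nonempty closed set $C$ with
$C_i=C-\e_i$ for all $i\in I$. By $(\ddagger)$, $C\subseteq\Omega_{v,q}$.
Since $a(v-\e_i,i)=C_i$ by $(\dagger)$, we may take $a''=a_C$.
\end{proof}

\begin{lm} \label{bounded}
The lattice $\L$ is lower bounded.
\end{lm}

\begin{proof}
View an element of $A$ as a tuple, consisting of the values $a(p)$ and two
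bits. Call it \emph{small} if every value $a(p)\ne1$ is a finite set.
Its \emph{weight} is then the pair $(m,n)$, where $m$ is the number of
coordinates equal to $1$ and $n$ is the total size of those finite sets.
Order the weights lexicographically. For every $s\in A$, the subalgebra
$\la s\ra$ has a small generator with the same coordinates equal to $1$.
Indeed, in the proof of Lemma~\ref{finite}, the profile is unchanged if we
intersect the sets $a(p)$, $p\in U$, with $F+K$ for a suitable finite $F$.

A join irreducible element $x$ of the finite lattice $\L$ is generated by one
element. Let its rank be the least weight of a small generator $s$. If
$\{y_1,\dots,y_n\}$ is a minimal nontrivial join cover of $x$, write
$s=\sum s_i$ with $s_i\in y_i$. Minimality gives $\la s_i\ra=y_i$, and
nontriviality gives $s_i<s$. Either $s_i$ has fewer coordinates equal to $1$
than $s$ does, or else $s_i$ is itself small and of smaller weight.
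In both cases $y_i$ has smaller rank than $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
By Lemma~\ref{dual}, $\A\cong\widehat\S$, where $\S$ consists of the
continuous characters of $\A$. Since $0$ is isolated in $A$, the character
that is $1$ at every nonzero element belongs to $S$. It is the largest
element of $\S$, and it is fixed by the operators, because no operator of
$\A$ sends a nonzero element to $0$. As $A$ is compact and metrizable, $S$ is
countable. Each relation $(s,t)\in\op{con}(s',t')$ involves only finitely many
operators, so we may discard all but countably many of them without changing
$\op{Con}\S$. If the run is finite, then $\Omega$, $A$, $S$ and the set of
operators are finite. Theorem~\ref{unary} now gives $\msc K$ with
$\op{L}_q(\msc K)\cong\L$, and Lemmas~\ref{finite}--\ref{bounded} give the
rest.
\end{proof}

\section{Consequences for the representation problem}

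\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{dual}, every member of $\msc C$ has the form $\op{Sub}\A$.
So by Lemma~\ref{turing} and Theorem~\ref{restriction}, if a machine $M$
rejects, then no member of $\msc C$ has a template for $\msc A_M$.

Under the hypothesis of (1), Theorem~\ref{construction} supplies the converse.
Thus $M$ fails to reject if and only if some member of $\msc C$ has a template
for $\msc A_M$. An enumeration of $\msc C$ would therefore give an enumeration
of the machines that do not reject, which is impossible.

Under the hypothesis of (2), suppose $\msc C$ is recursive. Given $M$, we can
then decide whether some member of $\msc C$ with at most $\beta(|\Sigma|)$
elements has a template for $\msc A_M$. The answer is no if $M$ rejects, and
by Theorem~\ref{construction} it is yes if $M$ accepts. But the accepting
machines and the rejecting machines are recursively inseparable.

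The last assertion follows from (1) and \cite[Theorem~5]{AN1}.
\end{proof}

In particular, the finite pairs $(\L,\eta)$ that arise as a lattice of
quasi-equational theories with its natural equa-interior operator are not
recursively enumerable, since an enumeration of the pairs would enumerate the
lattices. The same holds for congruence lattices of semilattices with
operators. Any sentence of first or higher order logic can be evaluated in a
finite structure. So no finite list of such sentences, added to conditions
(I1)--(I9) of \cite{AN1}, characterizes either class.

The two parts of Theorem~\ref{main} also separate finite representations from
infinite ones.

\begin{cor}
\begin{enumerate}
\item The class of congruence lattices of finite semilattices with operators
is recursively enumerable but not recursive. No computable function of $|L|$
bounds the size of the smallest semilattice representing a member $\L$ of
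this class.
\item There is a finite lower bounded $Q$-lattice whose dual is not the
congruence lattice of any finite semilattice with operators. It is not
isomorphic to $\op{L}_q(\msc K)$ for any locally finite quasivariety $\msc K$
of finite type.
\end{enumerate}
\end{cor}

\begin{proof}
The class in (1) is enumerated by listing the finite semilattices with
operators. It is not recursive by Theorem~\ref{main}(2), whereas a computable
bound would make it so. Being recursively enumerable, the class of its duals
must omit one of the lattices in Theorem~\ref{main}(1). This is the first
statement of (2).

For the second, let $\msc K$ be locally finite and of finite type, with
$\op{L}_q(\msc K)$ finite. For some $n$, all subquasivarieties are defined
relative to $\msc K$ by quasi-identities in $n$ variables. By
\cite[Theorem~6]{AN1}, $\op{QTh}(\msc K)$ is then the congruence lattice of a
semilattice with operators whose elements are the compact
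$\msc K$-congruences of the free structure $\mathbf F_{\msc K}(n)$.
That semilattice is finite.
\end{proof}

Two questions remain. The quasivarieties that we obtain from
Theorem~\ref{unary} are not locally finite.
\emph{Is it decidable whether a finite lattice is $\op{L}_q(\msc K)$ for a
quasivariety generated by a finite algebra?}
Also, Theorem~\ref{main} does not exclude a description by an infinite,
recursively enumerable family of obstructions.
\emph{Are the finite lattices that are not $Q$-lattices recursively
enumerable?}

\section{Appendix: Turing machines and automata}

Here we prove Lemma~\ref{turing}. We may assume that $M$ is deterministic, has
a one-way infinite tape, and never moves off its left end. Write a
configuration as a word $a_0\dots a_k$. Each letter records a tape symbol,
whether it is the first letter, whether it is the last, and the control state
if it is being scanned. The initial configuration is a single letter $q_0$.
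Put $a_{-1}=a_{k+1}=\#$. The next configuration consists of the letters
$\varphi(a_{i-1},a_i,a_{i+1})$ for $0\leq i\leq k$, followed by one new letter
$\psi(a_k)$ if $a_k$ is being scanned. Here $\varphi$ and $\psi$ are partial
functions computed from $M$. We leave them undefined when an argument carries
a stopping state, and let $\varphi(a,b,c)=b$ when no argument is being scanned.

The states of $\msc A_M$ are the letters, together with the pairs $(a,b)$ in
which each entry is a letter or $\#$. The fatal states are the letters that
carry the rejecting state. The rules are as follows, the last two being
included whenever their results are defined.
\[
\begin{array}{c|l|l}
I&\text{states of the parents}&\text{new state}\\ \hline
\{1,2\}&\text{letters }a,\ b&(a,b)\\
\{2\}&\text{a first letter }a&(\#,a)\\
\{1\}&\text{a last letter }a&(a,\#)\\
\{1,2\}&(a,b),\ (b,c)&\varphi(a,b,c)\\
\{1\}&(a,\#)\text{ with }a\text{ scanned}&\psi(a)
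\end{array}
\]
By induction, the letter $a_i$ of the configuration at time $n$ appears in
the cell $(n+i,n-i)$, the pair $(a_{i-1},a_i)$ appears in the cell
$(n+i,n-i+1)$, and no other cells on these two antidiagonals receive a state.
If $M$ stops, then the scanned letter has no successor and no further letters
are appended. The resulting gap widens at each step until no letters remain.
So the run is finite when $M$ stops, and contains a fatal state exactly when
$M$ rejects.

A rule with one parent applies only at an end of the word, where the other
possible parent has no state. Hence at most one rule applies at each cell.
Adjacent pairs $(a_{i-1},a_i)$ and $(a_i,a_{i+1})$ have the cell of $a_i$ as a
common parent. The letters in positions $i-1$ and $i$ of the next
configuration have the cell of $(a_{i-1},a_i)$ as a common parent.
Thus $\msc A_M$ is regular.

\end{document}
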